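# A short proof of the anisotropic Caffarelli–Kohn–Nirenberg inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yan characterized the parameters for which the Caffarelli–Kohn–Nirenberg inequality holds with weights $|x|^\gamma|x'|^\alpha$. We give a short proof of the full characterization. The main step replaces $u$ by $(|u|-|u\circ\Phi|)_+$, where $\Phi$ is the time-one map of an explicit vector field. After that, only Hölder's inequality and the unweighted $L^1$ Sobolev inequality are needed. The proof also determines the best constant up to locally bounded factors. This gives the exact form of the accompanying uniformity assertion, which needs a correction.

## 1. Introduction

### Statement

Let $n\ge2$ and $1\le k\le n-1$. For $x=(x',x'')\in\mathbb R^k\times\mathbb R^{n-k}$ put
$$r=|x|,\qquad \rho=|x'|,\qquad t=\rho/r,\qquad \Omega=\{\rho>0\},$$
$$w_1=r^{\gamma_1}\rho^{\alpha},\qquad w_2=r^{\gamma_2}\rho^{\mu},\qquad w_3=r^{\gamma_3}\rho^{\beta}.$$
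Let $C_*\in(0,\infty]$ be the best constant in
$$\|w_1u\|_s\le C\,\|w_2\nabla u\|_p^{a}\,\|w_3u\|_q^{1-a},\qquad u\in C_c^1(\mathbb R^n).\tag{1}$$
Define
$$b_1=\frac ns+\gamma_1+\alpha,\qquad b_2=\frac np+\gamma_2+\mu-1,\qquad b_3=\frac nq+\gamma_3+\beta,$$
$$d_1=\frac ks+\alpha,\qquad d_2=\frac kp+\mu-1,\qquad d_3=\frac kq+\beta.$$
Throughout, the parameters are real numbers with
$$s,q>0,\qquad p\ge1,\qquad 0\le a\le1,\qquad b_1,\ d_1,\ b_2+1,\ d_2+1,\ b_3,\ d_3>0.\tag{2}$$
The last six conditions say that $w_1^s,w_2^p,w_3^q$ are locally integrable.

We write $A\lesssim B$ if $A\le cB$, where $c$ depends only on $n$ and the parameters, and can be chosen uniformly on every compact set of parameters satisfying (2). We write $A\asymp B$ if $A\lesssim B\lesssim A$. Finally, put
$$\delta=\frac ap+\frac{1-a}q-\frac1s,\qquad \kappa=a\gamma_2+(1-a)\gamma_3-\gamma_1,$$
$$\sigma=d_1-ad_2-(1-a)d_3,\qquad \omega=a(1-a)\,|b_2-b_3|\,\sigma.$$

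**Theorem.** *Assume (2). Then $C_*<\infty$ if and only if*
$$b_1=ab_2+(1-a)b_3,\qquad \kappa\ge0,\qquad n\delta\le a,\qquad \sigma\ge0,\tag{3}$$
*and*
$$\delta\ge0\quad\text{if}\quad\omega=0.\tag{4}$$
*In that case,*
$$C_*\asymp1\quad\text{if }\delta\ge0,\qquad\qquad C_*\asymp\omega^{\delta}\quad\text{if }\delta<0.\tag{5}$$

For $k=n-1$, the equivalence is that of Li and Yan [5, Theorem 1.1]. Indeed, (2) is their (1.7)–(1.9). The equality in (3) can be rewritten as
$$a(\gamma_2+\mu)+(1-a)(\gamma_3+\beta)-(\gamma_1+\alpha)=a-n\delta,\tag{6}$$
so (3) is their (1.10)–(1.13). The four cases in their (1.14) are the vanishing of the four factors of $\omega$, so (1.14) is (4).

### Previous results

Caffarelli, Kohn and Nirenberg [1] proved the equivalence for $\alpha=\mu=\beta=0$ and $q\ge1$. Li and Yan's proof for $k=n-1$ first extends that theorem to $q>0$ and to cones, and establishes a nonlinear Poincaré inequality. It then proves an estimate on cylinders by slicing, transfers it to cones and sums over dyadic annuli. Several changes of parameters are needed along the way.

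Giang, Tri and Tuan [3] recently extended the equivalence to all $k$ and to Grushin gradients. Their proof combines a local cylindrical estimate, dyadic annuli and the parameter reduction of [5, Lemma 5.3]. For $a=1$ it uses the Hardy–Sobolev inequalities of Cora, Musina and Nazarov [2].

These are the only proofs for the full range that I know. Huang and Ye [4] give a direct proof in a special case with $s=p=q$ and $a=1/p$. Maldonado and Soria [6] treat fractional analogues, with interpolation inequalities for weights in Muckenhoupt classes.

### What is new

1. **The proof.** One elementary lemma (Section 2) reduces (1) to Hölder's and Sobolev's inequalities. The proof of sufficiency uses no Poincaré inequality, slicing, dyadic decomposition or previously known weighted inequality. In particular, it does not use [1].

2. **The two-sided estimate (5).** Theorem 1.1 of [5], as worded in the arXiv version, ends by asserting that the constant is bounded on every compact set of parameters satisfying (2). Read literally, this is false, even for compact sets on which (3) and (4) also hold. Section 5 gives a counterexample and determines exactly when the assertion is true.

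Several ingredients are familiar. Absorbing a contribution from a larger scale is also the mechanism of the dyadic arguments in [7] and [5, Lemma 4.1]. Divergence identities are a standard route to Hardy inequalities, as in [4]. Applying the $L^1$ Sobolev inequality to a power of a function is classical [8]. Perturbing $a$ in both directions comes from [1, Section V], and sums of disjoint test functions are used in [5, Section 2].

### Tools

We use Hölder's inequality in the following form, valid for any measure and any exponents $0<p_i<\infty$:
$$\Big\|\prod_{i\ge1} |g_i|^{\theta_i}\Big\|_{p_0}\le\prod_{i\ge1}\|g_i\|_{p_i}^{\theta_i}\qquad\text{if }\theta_i\ge0\text{ and }\frac1{p_0}=\sum_{i\ge1}\frac{\theta_i}{p_i}.$$
We use the Sobolev inequality $\|g\|_{n/(n-1)}\le\|\nabla g\|_1$ for compactly supported Lipschitz functions on $\mathbb R^n$; see [8]. We also note that, for $y>0$,
$$\int_{S^{n-1}}t^{y-k}\,dS=c_{n,k}\int_0^{\pi/2}\sin^{y-1}\!\varphi\,\cos^{n-k-1}\!\varphi\,d\varphi\le c_n\Big(1+\frac1y\Big).\tag{7}$$

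## 2. The reduction lemma

The obstacle to a direct proof of (1) is that the Hardy inequality $\|w_2u/\rho\|_p\lesssim\|w_2\nabla u\|_p$ can fail. Its left side is infinite if $\min(b_2,d_2)\le0$ and $u(0)\ne0$. We therefore replace $|u|$ by a smaller function that obeys such a bound and still carries a fixed fraction of $\|w_1u\|_s$.

**Lemma.** *For every $u\in C_c^1(\mathbb R^n)$ there is a Lipschitz function $f$ with $0\le f\le|u|$ such that*
$$\|w_1u\|_s\lesssim\|w_1f\|_s,\tag{8}$$
$$\|w_2\nabla f\|_p+\|w_2f/\rho\|_p\lesssim\|w_2\nabla u\|_p.\tag{9}$$

*Proof.* Consider the vector field
$$X(x)=(x',0)-\frac{\gamma_1}{b_1}\,t^2x,\qquad X(0)=0.$$
It is smooth away from the origin and homogeneous of degree one. Hence it is Lipschitz, with $|DX|\lesssim1$. Also $|X|\lesssim\rho$. Its flow $(\Phi_\tau)_{\tau\in\mathbb R}$ therefore consists of bi-Lipschitz maps of $\mathbb R^n$ that fix $\{\rho=0\}$ and are diffeomorphisms of $\Omega$. (If $\gamma_1=0$, then $\Phi_\tau(x)=(e^\tau x',x'')$.) Put
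$$f=\big(|u|-|u\circ\Phi_1|\big)_+ .$$
This function is Lipschitz, and $0\le f\le|u|$.

*Proof of (8).* Let $W=w_1^s$. On $\Omega$,
$$\operatorname{div}\big(W\,(x',0)\big)=s(d_1+\gamma_1t^2)W,\qquad \operatorname{div}(Wt^2x)=sb_1t^2W.$$
The second identity holds because $Wt^2$ is homogeneous of degree $sb_1-n$. Thus $\operatorname{div}(WX)=sd_1W$. By Liouville's formula,
$$\frac d{d\tau}\log\big[(W\circ\Phi_\tau)\det D\Phi_\tau\big]=\frac{\operatorname{div}(WX)}{W}\circ\Phi_\tau=sd_1.$$
So $(W\circ\Phi_1)\det D\Phi_1=e^{sd_1}W$, and a change of variables gives
$$\|w_1\,(u\circ\Phi_1)\|_s=e^{-d_1}\|w_1u\|_s<\infty.$$
Now $|u|\le f+|u\circ\Phi_1|$, and $\|\cdot\|_s^{\bar s}$ is subadditive for $\bar s=\min(1,s)$. Hence
$$(1-e^{-\bar sd_1})\,\|w_1u\|_s^{\bar s}\le\|w_1f\|_s^{\bar s}.$$
Since $d_1>0$, this proves (8).

*Proof of (9).* Let $|\tau|\le1$. Grönwall's inequality gives $|D\Phi_\tau|\lesssim1$. Since $|X|\lesssim\rho$ and $|\nabla\log\rho|+|\nabla\log w_2|\lesssim1/\rho$, the functions $\log\rho$ and $\log w_2$ have bounded derivatives along the flow. So $\rho\circ\Phi_\tau\asymp\rho$ and $w_2\circ\Phi_\tau\asymp w_2$. Changing variables by $\Phi_{-\tau}$, we get
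$$\big\|w_2\,(|\nabla u|\circ\Phi_\tau)\big\|_p\lesssim\|w_2\nabla u\|_p.\tag{10}$$
Almost everywhere,
$$|\nabla f|\lesssim|\nabla u|+|\nabla u|\circ\Phi_1,$$
$$f\le|u-u\circ\Phi_1|\le\int_0^1|X\cdot\nabla u|\circ\Phi_\tau\,d\tau\lesssim\rho\int_0^1|\nabla u|\circ\Phi_\tau\,d\tau.$$
Now (9) follows from (10) and Minkowski's inequality. ∎

## 3. Sufficiency and the upper bounds

Assume (3) and (4). Let $u\in C_c^1(\mathbb R^n)$ be nonzero, take $f$ from the Lemma, and put
$$J=\|w_1f\|_s,\qquad G=\|w_2\nabla u\|_p,\qquad H=\|w_3u\|_q.$$
These numbers are positive and finite, and $\|w_3f\|_q\le H$. By (8), it suffices to bound $J$.

### The case $\delta\ge0$

Let $m=s(1-1/p)\ge0$ and $F=(w_1f)^m\,w_2f$. The function $F$ is locally Lipschitz in $\Omega$, and
$$|\nabla F|+F/\rho\lesssim(w_1f)^m\,w_2\,\big(|\nabla f|+f/\rho\big).$$
Since $m/s+1/p=1$, Hölder's inequality and (9) show that the right side has integral $\lesssim J^mG$.

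The cutoffs $\chi_j=\min\{1,(j\rho-1)_+\}$ satisfy $|\nabla\chi_j|\le2/\rho$. Applying Sobolev's inequality to $\chi_jF$ and letting $j\to\infty$, we obtain
$$\|F\|_{n/(n-1)}\lesssim J^mG.$$

Put $\theta=n\delta\in[0,a]$. We have
$$w_1=t^\kappa\rho^{\theta-a}w_2^aw_3^{1-a},$$
because both sides contain the same power of $r$ and, by (6), have the same degree of homogeneity. Since $t^\kappa\le1$, it follows that
$$(w_1f)^{1+m\theta}\le F^{\theta}\,(w_2f/\rho)^{a-\theta}\,(w_3f)^{1-a}.$$
The exponents satisfy
$$\theta\,\frac{n-1}n+\frac{a-\theta}p+\frac{1-a}q=\frac1s+\theta\Big(1-\frac1p\Big)=\frac{1+m\theta}s.$$
So Hölder's inequality and (9) give
$$J^{1+m\theta}\lesssim(J^mG)^\theta\,G^{a-\theta}H^{1-a}.$$
Dividing by $J^{m\theta}$ yields $J\lesssim G^aH^{1-a}$. Thus $C_*\lesssim1$.

### The case $\delta<0$

Now $\omega>0$, so $0<a<1$, $b_2\ne b_3$ and $\sigma>0$. On $\Omega$ define
$$d\nu=\rho^{-k}r^{k-n}\,dx=t^{-k}\,\frac{dr}r\,dS,\qquad f_i=r^{b_i}t^{d_i}f\quad(i=1,2,3).$$
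Then
$$\|f_1\|_{L^s(\nu)}=J,\qquad \|f_2\|_{L^p(\nu)}=\|w_2f/\rho\|_p\lesssim G,\qquad \|f_3\|_{L^q(\nu)}=\|w_3f\|_q\le H.$$
Put
$$\lambda=\frac1p-\frac1q,\qquad L=\omega^{-\lambda}\frac HG,\qquad U=L\,r^{b_2-b_3}t^{d_2-d_3}.$$
For either choice of sign, define $\eta$ and $z$ by
$$\eta=\pm\frac{a(1-a)|\delta|}{|\delta|+|\lambda|},\qquad \frac1z=|\delta|-\eta\lambda.$$
Since $|\eta|\le a(1-a)$ and $|\eta\lambda|\le|\delta|/4$, we have $0<a+\eta<1$ and $0<1/z\le2|\delta|$. Moreover,
$$\frac1s=\frac1z+\frac{a+\eta}p+\frac{1-a-\eta}q.$$
The equality in (3) and the identity $Lf_2=Uf_3$ give
$$f_1=t^\sigma f_2^af_3^{1-a}=L^\eta\,\big(t^\sigma U^{-\eta}\big)\,f_2^{a+\eta}f_3^{1-a-\eta}.\tag{11}$$

Let $E_\eta=\{x\in\Omega:U^\eta\ge1\}$. On each ray from the origin, $t$ is constant and $U^{-\eta z}$ is a nonconstant power function of $r$. Integrating first in $r$ and then using (7), we find
$$\int_{E_\eta}\big(t^\sigma U^{-\eta}\big)^z\,d\nu=\frac1{z|\eta|\,|b_2-b_3|}\int_{S^{n-1}}t^{z\sigma-k}\,dS\le c_n\,\frac{2(|\delta|+|\lambda|)}{a(1-a)|b_2-b_3|}\cdot\frac{\sigma+2|\delta|}{\sigma}\lesssim\frac1\omega.$$
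Hölder's inequality applied to (11) now gives
$$\|f_1\|_{L^s(E_\eta,\nu)}\lesssim L^\eta\,\omega^{\delta+\eta\lambda}\,G^{a+\eta}H^{1-a-\eta}=\omega^\delta G^aH^{1-a}.$$
The two sets $E_\eta$ are $\{U\ge1\}$ and $\{U\le1\}$, which cover $\Omega$. Hence $J\lesssim\omega^\delta G^aH^{1-a}$, and $C_*\lesssim\omega^\delta$.

## 4. Necessity and the lower bounds

Assume $C_*<\infty$. Fix a nonzero smooth function $\phi$ with compact support in the open unit ball of $\mathbb R^n$, and unit vectors $e'\in\mathbb R^k$, $e''\in\mathbb R^{n-k}$. For $0<h_1\le P\le R$ and $h_1\le h_2\le R$, let
$$v(x)=\phi\Big(\frac{x'-2Pe'}{h_1},\ \frac{x''-2Re''}{h_2}\Big).$$
Its support lies in $\{P<|x'|<3P,\ R<|x''|<3R\}$, where $\rho\asymp P$ and $r\asymp R$. With $V=h_1^kh_2^{n-k}$, we therefore have
$$\|w_1v\|_s\asymp R^{\gamma_1}P^\alpha V^{1/s},\quad \|w_2\nabla v\|_p\lesssim R^{\gamma_2}P^\mu h_1^{-1}V^{1/p},\quad \|w_3v\|_q\asymp R^{\gamma_3}P^\beta V^{1/q}.\tag{12}$$

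**One ball.** Take $P=1$ and $h_1=h_2=h\le1$. Then (12) gives $C_*\gtrsim R^{-\kappa}h^{a-n\delta}$. Letting $R\to\infty$ shows that $\kappa\ge0$. Letting $h\to0$ shows that $n\delta\le a$. Taking $R=h=1$ gives $C_*\gtrsim1$.

**One tube.** For integers $j$ and $l$ with $l\ge0$, take $h_2=R=3^j$ and $h_1=P=3^{j-l}$. Call the resulting function $v_{jl}$. The three right sides in (12) become $3^{\Lambda_1},3^{\Lambda_2},3^{\Lambda_3}$, where $\Lambda_i=b_ij-d_il$. Hence
$$C_*\gtrsim3^{(b_1-ab_2-(1-a)b_3)j-\sigma l}.$$
Letting $j\to\pm\infty$ gives the equality in (3), and letting $l\to\infty$ gives $\sigma\ge0$. This proves (3).

**Many tubes.** Suppose $\delta<0$. It remains to show that $\omega>0$ and $C_*\gtrsim\omega^\delta$. Put
$$b=a(1-a)(b_2-b_3),\qquad d=a(1-a)(d_2-d_3),$$
so that $\omega=|b|\sigma$. Let
$$\mathcal S=\{(j,l)\in\mathbb Z^2:\ l\ge0,\ \ \sigma l\le1,\ \ |bj-dl|\le1+|b|\}.$$
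Since $\Lambda_1=a\Lambda_2+(1-a)\Lambda_3-\sigma l$, we have
$$a(\Lambda_2-\Lambda_1)=(bj-dl)+a\sigma l,\qquad (1-a)(\Lambda_3-\Lambda_1)=-(bj-dl)+(1-a)\sigma l.$$
Both quantities are at most $2+|b|$ on $\mathcal S$. So the functions $u_{jl}=3^{-\Lambda_1}v_{jl}$, for $(j,l)\in\mathcal S$, satisfy
$$\|w_1u_{jl}\|_s\gtrsim1,\qquad \|w_2\nabla u_{jl}\|_p^a\lesssim1,\qquad \|w_3u_{jl}\|_q^{1-a}\lesssim1.$$
Their supports are pairwise disjoint. Testing (1) on a sum of $N$ of them gives
$$C_*\gtrsim N^{1/s-a/p-(1-a)/q}=N^{|\delta|}\qquad\text{for every positive integer }N\le\#\mathcal S.\tag{13}$$

We count $\mathcal S$. If $b=0$, it contains every pair $(j,0)$. If $b\ne0$, then for each allowed $l$ the index $j$ ranges over an interval of length $2+2/|b|$, which contains at least $1/|b|$ integers. The number of allowed $l$ is infinite if $\sigma=0$, and at least $1/\sigma$ otherwise.

Thus $\mathcal S$ is infinite if $\omega=0$, which contradicts (13). So $\omega>0$ and $\#\mathcal S\ge1/\omega$, and (13) gives $C_*\gtrsim\omega^\delta$. This completes the proof of the Theorem. ∎

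## 5. Uniformity of the constant

Call the parameters *admissible* if (2), (3) and (4) hold. Estimate (5) immediately gives the following.

**Corollary.** *Let $K$ be a set of admissible parameters contained in a compact set on which (2) holds. Then $C_*$ is bounded on $K$ if and only if $\omega^\delta$ is bounded on $K\cap\{\delta<0\}$.*

In particular, $C_*$ is bounded on $K$ if $\delta\ge0$ throughout $K$. It is also bounded on every compact set of admissible parameters that contains no point with $\delta=\omega=0$. The next example shows that some restriction is necessary.

**Example.** For $0<\varepsilon\le1$ let $\zeta=e^{-1/\varepsilon^2}$, and let $\zeta=0$ for $\varepsilon=0$. Take
$$p=q=1,\quad a=\tfrac12,\quad \tfrac1s=1+\varepsilon,\quad \alpha=\mu=\beta=\gamma_3=0,\quad \gamma_2=1+\zeta,\quad \gamma_1=\tfrac\zeta2-n\varepsilon.$$
Then
$$(b_1,b_2,b_3)=(n+\tfrac\zeta2,\ n+\zeta,\ n),\qquad (d_1,d_2,d_3)=(k+k\varepsilon,\ k-1,\ k),$$
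$$\delta=-\varepsilon,\qquad \kappa=\tfrac12+n\varepsilon,\qquad \sigma=\tfrac12+k\varepsilon,\qquad \omega=\tfrac14\zeta\sigma.$$
As $\varepsilon$ runs over $[0,1]$, these parameters form a compact curve, and every point of it is admissible. Nevertheless, (5) gives
$$C_*\asymp\zeta^{-\varepsilon}=e^{1/\varepsilon}\to\infty\qquad\text{as }\varepsilon\downarrow0.$$
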